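\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}

\def\d{\partial}
\def\F{{\cal F}}
\def\J{{\cal J}}
\def\E{{\cal E}}
\def\A{{\cal A}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{BPS open strings of arbitrary spin on anti-de Sitter branes\\
with Ramond-Ramond flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the classical BPS open strings ending on $AdS_2\times S^2$ branes
in $AdS_3\times S^3$, for all positions of the branes and all backgrounds with
a nonzero Ramond-Ramond flux. The spin of such a string is the integral along
it of the squared open-string radius. Every spin larger than half the
difference of the magnetic charges of the two branes is carried by exactly one
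string, apart from finitely many values where there may be two. The
brane-dependent cut-off on the spin, familiar from the Neveu-Schwarz
background, is therefore removed by any amount of Ramond-Ramond flux.
\end{abstract}

\section{Introduction}
Bachas and Petropoulos showed in \cite{BP} that $AdS_3\times S^3$ with
Neveu-Schwarz (NS) flux contains supersymmetric $AdS_2\times S^2$ D3-branes,
whose two factors have the same radius in the open-string metric. The
low-energy fluctuations of these branes agree with conformal field theory
\cite{PR}, except that the exact spectrum has a cut-off on the spin, set by the
magnetic charge \cite{ARS,BDS}. Couchoud \cite{C} treated the background with
pure Ramond-Ramond (RR) flux. He found the same low-energy spectrum, and an
effective radius which now depends on the position of the brane. The spectrum
at large spin, and in particular the fate of the cut-off, was out of reach of
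his method.

These branes have since been studied as holographic interfaces \cite{EMN}. For
mixed NS and RR fluxes, they were recently shown to be classically integrable
boundaries of the bosonic string \cite{CD} and of the supercoset string
\cite{BS}, the open-string spectrum being left as an open problem. The
world-sheet results on spectra and reflection matrices with RR flux that we
know of concern other branes \cite{QSC,PRT}.

Here we solve the BPS sector of this problem in the classical string limit. This
covers spins $J$ of the order of the string tension in AdS units, where the
cut-off lies and the Born-Infeld approximation fails. We allow the two ends of
the string to lie on different branes, with magnetic charges $p_1$ and $p_2$.
The results are the following:
\begin{itemize}
\item Every classical open string obeys $E\geq J$, and the strings with $E=J$
are the segments of the integral curves of one vector field.
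\item The spin of such a string is the integral along it of the squared
effective radius of the branes that it crosses. The radius found in \cite{C}
thus controls the BPS strings of any size. This formula gives
$J\geq|p_1-p_2|/2$.
\item If the RR flux is nonzero, each $J>|p_1-p_2|/2$ is the spin of exactly
one BPS string, up to symmetries. The only exceptions are finitely many values,
fixed by the quantized charges, for which there are one or two strings. In
particular there is neither a maximal spin nor a gap.
\item The strings whose spins are forbidden in the NS background escape to the
boundary of $AdS_3$ when the RR flux is switched off.
\end{itemize}

The bound is a calibration argument of a standard kind \cite{HS,MS}; closed BPS
strings in this geometry were studied in \cite{MRS}. The last point is an
open-string counterpart of the loss of chiral primaries at the NS point,
explained by Seiberg and Witten \cite{SW}. The main new ingredient is in the
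counting: the condition for a string to end on the branes is the vanishing of
an axisymmetric harmonic function, and the spin is essentially the conjugate
function. All our statements are about classical strings on probe branes. We do
not quantize the fermionic zero modes, so we do not derive the multiplicities
of the quantum states.

Section 2 collects the known facts that we need. The new results are in
section 3, and the calculation behind the harmonicity is done in the appendix.

\boldmath
\section{A reminder of $AdS_2\times S^2$ branes with mixed fluxes}
\unboldmath
\subsection{Notations}
Let $L$ be the radius of $AdS_3$ and $S^3$, and $T=L^2/2\pi\alpha'$. The metric
and the two-forms are written in units of $L^2$. In the coordinates of \cite{C},
\begin{equation}
\begin{aligned}
g&=d\psi^2+\cosh^2\psi\,(d\omega^2-\cosh^2\omega\,d\tau^2)
  +d\chi^2+\sin^2\chi\,(d\theta^2+\sin^2\theta\,d\phi^2),\\
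B&=\kappa\left(\psi+\tfrac12\sinh2\psi\right)v_A
  +\kappa\left(\chi-\tfrac12\sin2\chi\right)v_S ,
\end{aligned}
\end{equation}
with $v_A=\cosh\omega\,d\omega\wedge d\tau$ and
$v_S=\sin\theta\,d\theta\wedge d\phi$. The NS and RR three-forms are
proportional to $\kappa$ and $s$ respectively, where $\kappa^2+s^2=1$. All the
branes sit at the same point of the four remaining dimensions.

A brane is a surface of constant $\psi$ and $\chi$, with $0<\chi<\pi$. We put
\begin{equation}
a=\sinh\psi,\qquad b=\cos\chi .
\end{equation}
The background is obtained from the NS one by a duality rotation, which leaves
the embedding unchanged and rotates the world-volume field into its dual
\cite{C,BS}. The gauge-invariant field is therefore
\begin{equation}
\label{calF}
\F=\cosh\psi\,(\kappa a-sb)\,v_A-\sin\chi\,(\kappa b+sa)\,v_S .
\end{equation}
The NS and RR solutions of \cite{C} are $(\kappa,s)=(1,0)$ and $(0,-1)$. A
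bosonic string only sees $g$, $B$ and $\F$. For these fields, the isometry
$(\psi,\omega)\to(-\psi,-\omega)$ reverses the sign of $s$, and world-sheet
parity reverses both signs. We thus take $\kappa\geq0$ and $s\geq0$.

\subsection{Quantized charges}
The electromagnetic field on the brane is $F=Tf$, where
\begin{equation}
\label{smallf}
f=\F-B=-(\kappa\psi+s\cosh\psi\cos\chi)\,v_A-(\kappa\chi+s\sinh\psi\sin\chi)\,v_S .
\end{equation}
The NS flux through $S^3$ and the magnetic charge of the brane are
\begin{equation}
\label{charges}
k=2\pi\kappa T,\qquad
p=-\frac1{2\pi}\int_{S^2}F=2T\,(\kappa\chi+s\sinh\psi\sin\chi).
\end{equation}
They are integers in the quantum theory, but we shall not need this.

\subsection{The effective metric and the cut-off}
The open-string metric $g-\F g^{-1}\F$ is that of $AdS_2\times S^2$, with
squared radii $\cosh^2\psi-(\kappa a-sb)^2$ and $\sin^2\chi+(\kappa b+sa)^2$.
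These are equal, and their common value is
\begin{equation}
\label{radius}
\begin{aligned}
R^2(\psi,\chi)&=1+s^2(a^2-b^2)+2\kappa s\,ab\\
&=(\kappa+sab)^2+s^2(1+a^2)(1-b^2).
\end{aligned}
\end{equation}
One recovers $R=1$ in the NS case \cite{BP} and $R^2=\sin^2\chi+\sinh^2\psi$ in
the RR case \cite{C}.

In the NS case, the SU(2) primaries between two branes have, at large $k$,
spins in the range \cite{ARS,BDS}
\begin{equation}
\label{fusion}
\tfrac12|p_1-p_2|\leq J\leq\tfrac12\min(p_1+p_2,\,2k-p_1-p_2).
\end{equation}
For a single brane the cut-off is thus $\min(p,k-p)$.\footnote{The value $p/2$
quoted in \cite{C} is the spin that labels the boundary state. Strings with both
ends on the brane reach twice this value.} Spectral flow produces further BPS
states \cite{HiS}; the corresponding classical solutions in $AdS_3$ are
described in \cite{PR,LOPT}.

\section{BPS open strings with RR flux}
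\subsection{The bound}
It is convenient to use the complex coordinates
\begin{equation}
z=X+ia,\qquad w=b+iY,\qquad
X=\cosh\psi\sinh\omega,\qquad Y=-\sin\chi\cos\theta,
\end{equation}
and to define
\begin{equation}
U=1+|z|^2,\qquad W=1-|w|^2,\qquad D=U-W,\qquad h+ic=\bar zw .
\end{equation}
Thus $h=bX+aY$ and $c=XY-ab$. A brane is the strip $|Y|\leq\sin\chi$ at fixed
$(a,b)$, and the metric is
\begin{equation}
g=-U\,d\tau^2+W\,d\phi^2+|dz|^2-(d\sqrt U)^2+|dw|^2+(d\sqrt W)^2 .
\end{equation}

Let $K=\d_\tau+\d_\phi$, and let $V$ be the vector field dual to the one-form
\begin{equation}
\label{Vflat}
V^\flat=\kappa\im(\bar z\,dz+\bar w\,dw)+s\,dh .
\end{equation}
Its integral curves have constant $\tau$ and $\phi$, and obey
\begin{equation}
\label{flow}
z'=i\kappa z+s\,(w+hz),\qquad w'=i\kappa w+s\,(z-hw).
\end{equation}
The fields $K$ and $V$ commute. Since $g(K,K)=-D$, $g(V,V)=D$ and $g(K,V)=0$,
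the vectors $K\pm V$ are null. They point to the future and never vanish,
because their $\tau$ component is 1. We shall also use
\begin{equation}
\label{iB}
\iota_{\d_\tau}B=\kappa\im(\bar z\,dz)-\kappa\,d(\psi\sinh\omega),\qquad
\iota_{\d_\phi}B=\kappa\im(\bar w\,dw)+\kappa\,d(\chi\cos\theta).
\end{equation}
With $H=dB$, equations \eqref{iB} and \eqref{calF} give
\begin{equation}
\label{calib}
dV^\flat=-\iota_KH,\qquad
V^\flat\big|_{\rm brane}=(sb-\kappa a)\,dX+(\kappa b+sa)\,dY=\iota_K\F .
\end{equation}

Consider now a string $x(\sigma^0,\sigma)$ going from brane 1 to brane 2, in
conformal gauge and with $\dot\tau>0$. It obeys
\begin{equation}
\label{eom}
(\nabla_0\dot x-\nabla_\sigma x')^\flat=H(\dot x,x',\cdot\,),\qquad
g(x',\xi)=\F(\dot x,\xi),
\end{equation}
where the second equation holds at the ends for all $\xi$ tangent to the brane.
The Virasoro constraints say that $\dot x\pm x'$ are null in ten dimensions.

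We write $[\,\cdot\,]$ for the value on brane 2 minus the value on brane 1. The
Noether charge of a symmetry $\xi$ of the branes is
\begin{equation}
Q_\xi=T\int d\sigma\,\big(g(\xi,\dot x)+B(\xi,x')\big)+T\,[\mu_\xi],
\qquad d\mu_\xi=\iota_\xi f .
\end{equation}
The constants in $\mu_\xi$ are fixed by covariance under
SL$(2,\R)\times$SU(2), so that
$\mu_{\d_\tau}=\kappa\psi\sinh\omega+sbX$ and
$\mu_{\d_\phi}=-\kappa\chi\cos\theta+saY$. Using \eqref{iB}, the energy
$E=-Q_{\d_\tau}$ and the angular momentum $J=Q_{\d_\phi}$ become
\begin{equation}
\label{EJ}
\begin{aligned}
E&=T\int d\sigma\,\big(U\dot\tau-\kappa\im\bar zz'\big)-sT\,[bX],\\
J&=T\int d\sigma\,\big(W\dot\phi+\kappa\im\bar ww'\big)+sT\,[aY].
\end{aligned}
\end{equation}
The boundary terms in $E-J$ add up to $-sT[h]$, so that
\begin{equation}
\label{bound}
E-J=-\frac T2\int d\sigma\,
\big(g(K+V,\dot x+x')+g(K-V,\dot x-x')\big)\geq0 .
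\end{equation}
Indeed, each term is the product of two future-pointing null vectors. The
equality $E=J$ is the shortening condition of the superalgebra
psu$(1,1|2)$ preserved by the branes, and we call a string BPS when it holds.
By SU(2) invariance $E\geq|\vec J\,|$, so $J$ is then the total spin.

Equality in \eqref{bound} requires $\dot x\pm x'$ to be proportional to
$K\pm V$, that is
\begin{equation}
\dot x=\dot\tau\,K+\tau'\,V,\qquad x'=\tau'K+\dot\tau\,V .
\end{equation}
The world-sheet therefore lies in a single orbit of the flows of $K$ and $V$.
If $V$ vanishes on this orbit, then $z=w=0$ and the string is a point on a null
geodesic. This geodesic lies only on the brane $a=b=0$, which we call
\emph{central}.

Otherwise $\tau'=0$ at the ends. To see this, write \eqref{flow} in components:
\begin{equation}
\label{comp}
\begin{aligned}
a'&=(\kappa+sab)\,X+s(1+a^2)\,Y,&\qquad X'&=sb-\kappa a+shX,\\
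b'&=s(1-b^2)\,X-(\kappa+sab)\,Y,&\qquad Y'&=\kappa b+sa-shY .
\end{aligned}
\end{equation}
If $\tau'\neq0$ at one end during some time, $V$ must be tangent to the brane
there. The determinant of the two equations on the left is $-R^2\neq0$, so
$X=Y=0$ during this time. The equations on the right then force $a=b=0$, which
is the previous case.

After a conformal change of coordinates, a BPS string is thus of the form
\begin{equation}
\label{rigid}
\dot x=K,\qquad x'=V,\qquad 0\leq\sigma\leq\ell .
\end{equation}
Conversely, \eqref{rigid} solves the constraints and \eqref{eom}. We have
$(\nabla_KK)^\flat=\frac12dD$ and
$(\nabla_VV)^\flat=\frac12dD+\iota_VdV^\flat$, so the two equations \eqref{eom}
follow from the two equations \eqref{calib}.

In summary, \emph{up to translations of $\tau$ and $\phi$, the BPS strings are
the solutions of \eqref{flow} that start on brane 1 and reach brane 2 after a
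parameter length $\ell>0$.} Strings will always be counted up to these
translations.

\subsection{The spin and the effective radius}
On a BPS string, $\dot\phi=1$ and $\im\bar ww'=\kappa(1-W)-sc$. Hence
\begin{equation}
\label{Jfirst}
J=T\int_0^\ell d\sigma\,(\kappa^2+s^2W-\kappa sc)+sT\,[aY].
\end{equation}
Equations \eqref{comp} give $(aY)'=\kappa(XY+ab)+s(Y^2+a^2)$. When the boundary
term is put under the integral, $X$ and $Y$ drop out, and we are left with
\begin{equation}
\label{JR}
J=T\int_0^\ell d\sigma\;R^2\big(\psi(\sigma),\chi(\sigma)\big).
\end{equation}
The density of spin at a point of the string is the squared effective radius
\eqref{radius} of the brane through that point. In particular $J>0$.

The magnetic charge \eqref{charges} is also a function of $(\psi,\chi)$. Its
variation along the string follows from \eqref{comp} and \eqref{radius}:
\begin{equation}
p'=\frac{2T}{\sin\chi}\big(s(1-b^2)\,a'-(\kappa+sab)\,b'\big)
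=-2TR^2\cos\theta .
\end{equation}
This holds except at the isolated points where $\sin\chi=0$, across which $p$
is continuous. Comparing with \eqref{JR}, we obtain
\begin{equation}
\label{lower}
J\geq J_0\equiv\tfrac12|p_1-p_2| .
\end{equation}
The lower limit in \eqref{fusion} is therefore valid for all fluxes. The upper
limit is not, as we now show.

\subsection{The spectrum}
Let $\rho=\sqrt{UW}$ and $\zeta=\rho+ic$. Along the flow \eqref{flow} one has
$(\bar zw)'=sD$, $U'=2shU$ and $W'=-2shW$. It follows that $\zeta$ is constant,
and that
\begin{equation}
\label{hprime}
h'=sD,\qquad D^2=\big(h^2+|\zeta-1|^2\big)\big(h^2+|\zeta+1|^2\big).
\end{equation}
The expression for $D$ comes from $U+W=1+h^2+c^2+\rho^2$ and $UW=\rho^2$. The
strings are thus given by elliptic functions. We call a string \emph{polar} if
$\rho=0$, which means that it lies on the circle $|w|=1$ fixed by $\d_\phi$.
Let $\E$ be the set of spins of the polar BPS strings.

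\medskip\noindent
{\bf Theorem.} {\it Let $s>0$, and take any two branes, equal or not.
\begin{itemize}
\item[(i)] The spins of the BPS strings are exactly the numbers $J>0$ such that
$J\geq J_0$.
\item[(ii)] The set $\E$ is finite, and is contained in
$\frac12(\pm p_1\pm p_2)+k\Z$.
\item[(iii)] If $J>J_0$ is not in $\E$, there is exactly one BPS string of spin
$J$.
\item[(iv)] If $J>J_0$ is in $\E$, there are one or two, and they are polar.
\end{itemize}}
\medskip

If both branes are central, $h$ vanishes at both ends. By \eqref{hprime}, only
the point-like strings remain, with $J=T\ell$ arbitrary, and the theorem holds.
We exclude this case in the rest of the proof.

We first reduce the problem to two functions on a surface. On a brane,
\begin{equation}
\label{zetabrane}
\zeta=\cosh\psi\sin\chi\,\sin(\theta-i\omega)-i\sinh\psi\cos\chi .
\end{equation}
So the strip of each brane is a holomorphic double cover of the half-plane
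$\rho\geq0$. The two sheets are exchanged by $(X,Y)\to(-X,-Y)$, which reverses
$h$. The branch point $X=Y=0$ lies over $\zeta=1$ only for the central brane.

Let $\Omega$ be the set of pairs $(P_1,P_2)$, with $P_i$ in the strip of brane
$i$, such that
\begin{equation}
\zeta(P_1)=\zeta(P_2),\qquad h_1<h_2\qquad\big(h_i=h(P_i)\big).
\end{equation}
The two points cannot both be branch points, since $h$ vanishes there. Hence
$\Omega$ is a smooth Riemann surface, with a boundary at $\rho=0$. Its Hodge
star acts as $\star d\rho=dc$, $\star dc=-d\rho$.

The function $D$ vanishes only at $\zeta=1$, $h=0$, that is at $z=w=0$. Over
$\zeta=1$, a non-central brane has two points with opposite nonzero values of
$h$, and the central brane has one point with $h=0$. There is thus exactly one
point $P_*\in\Omega$ with $\zeta=1$ and $h_1\leq0\leq h_2$. It is not a string,
since the flow cannot reach or leave its fixed point.

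For any other pair, the trajectory starting from $P_1$ reaches $h=h_2$ after a
finite length $\ell$. The values of $h$ and $\zeta$ determine $|z|$, $|w|$ and
$\bar zw$, hence $(z,w)$ up to a common phase. We can therefore define an angle
$\Theta$ by
\begin{equation}
P_2=e^{i\Theta}\,\big(z(\ell),w(\ell)\big).
\end{equation}
The BPS strings are exactly the zeros of $\Theta$ modulo $2\pi$. Set also
\begin{equation}
\label{defJ}
t=\int_{h_1}^{h_2}\frac{dh}D,\qquad N=\int_{h_1}^{h_2}\frac{W\,dh}D,\qquad
\J=T\left(\Big(\frac{\kappa^2}s-\kappa c\Big)t+sN+s\,[aY]\right),
\end{equation}
the integrals being taken at fixed $\zeta$. Then $\ell=t/s$, and by
\eqref{Jfirst} $\J$ equals the spin at the zeros of $\Theta$. We have to count
the preimages of $(0,J)$ under the real-analytic map
\begin{equation}
\Psi=(\Theta,\J):\ \Omega\setminus\{P_*\}\longrightarrow(\R/2\pi\Z)\times\R .
\end{equation}

The key fact, proved in the appendix, is the Cauchy-Riemann relation
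\begin{equation}
\label{CR}
d\,(\J+\kappa T\,\Theta)=-sT\rho\star d\Theta .
\end{equation}
It implies $d(\rho\star d\Theta)=0$, which is the Laplace equation for an
axisymmetric function on $\R^3$ with cylindrical coordinates $(\rho,c)$. It also
shows that the Jacobian of $\Psi$ never changes sign, so that the number of
strings is a topological degree.

\subsection{Counting the strings}
To compute this degree we need the behaviour of $\Psi$ at the ends of $\Omega$,
near $P_*$, and on the axis $\rho=0$.

\paragraph{Large $\zeta$ and short strings.}
We claim that for each $J_1>0$ there is a $\delta>0$ such that no BPS string
with $J\geq J_1$ has $|\zeta|\geq1/\delta$ or $h_2-h_1\leq\delta$.

Let $r=|\zeta|$ be large. By \eqref{zetabrane}, $X$ and $h$ are $O(r)$ at the
ends, so $h=O(r)$ along the string. Since
\begin{equation}
h^2+|\zeta-1|^2\leq D\leq h^2+|\zeta+1|^2 ,
\end{equation}
we have $\ell\leq\pi/(s|\zeta-1|)=O(1/r)$, and $|z|$ is of order $r$ all along
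the string. The derivative $(\arg z)'=\kappa+sc/|z|^2$ is bounded, and
$\sin\arg z=O(1/r)$ at the starting point. Hence $a=\im z$ stays bounded, and so
does $R^2$. Equation \eqref{JR} gives $J=O(1/r)$.

Now keep $\zeta$ bounded, so that the pairs with $h_1\leq h_2$ form a compact
set. Where $h_1=h_2$, $D$ is nonzero because the branes are not both central.
Thus $\ell$ and $J$ tend to zero uniformly with $h_2-h_1$, and the claim
follows.

\paragraph{The point $P_*$.}
We show that $\J\to+\infty$ at $P_*$, and that $\Theta$ winds once around it.
Up to a bounded term, $\J$ is the integral of
$T(\kappa^2+s^2W-\kappa sc)/sD$ over $[h_1,h_2]$. As $(h,\zeta)\to(0,1)$, the
bracket tends to 1 and $D\sim2\sqrt{h^2+|\zeta-1|^2}$. The interval contains
$h=0$ and has a length bounded from below, so the integral diverges
logarithmically.

For the winding, introduce $y_\pm=z\pm\sqrt U\,w$. They satisfy
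\begin{equation}
y_+\bar y_-=\rho^2-1+2i\sqrt U\,c,\qquad |y_+|^2-|y_-|^2=4\sqrt U\,h .
\end{equation}
The product vanishes only over $\zeta=1$, and has the same winding as
$\zeta-1$. Take a small positive loop around $P_*$. It goes $m$ times around
$\zeta=1$, with $m=2$ if one brane is central and $m=1$ otherwise. For the
points of this loop, $y_+$ does not vanish anywhere on the trajectory. The
winding of $\Theta$ is therefore $n_2-n_1$, where $n_i$ is the winding of
$y_+(P_i)$.

If brane 1 is not central, then $h_1<0$ and $y_-(P_1)\neq0$ at $P_*$, so
$n_1=m$. If brane 2 is not central, then $h_2>0$ and $y_+(P_2)\neq0$ at $P_*$, so
$n_2=0$. On the central brane $y_+=X+i\sqrt U\,Y$, whose winding is 1. In each of
the three possible cases, $n_2-n_1=-1$.

\paragraph{The axis.}
On $\rho=0$ we have $Y_i=\eps_i\sin\chi_i$ with $\eps_i=\pm1$. For each choice of
the signs, the pairs are labelled by $c$, and
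\begin{equation}
h_i=\eps_i\,\frac{b_ic+a_i}{\sin\chi_i},\qquad
t=\frac1{\sqrt{1+c^2}}\left[\arctan\frac h{\sqrt{1+c^2}}\right].
\end{equation}
As $h_2-h_1$ is affine in $c$, the part lying in $\Omega$ is a half-line, a line
or empty. Here $w(P_i)=e^{i\eps_i\chi_i}$, $(\arg w)'=\kappa-sc$ and $N=0$. This
gives a real-valued lift of $\Theta$, and the value of $\J$:
\begin{equation}
\label{axis}
\Theta=\eps_2\chi_2-\eps_1\chi_1+\Big(c-\frac\kappa s\Big)t,\qquad
\J=\tfrac12(\eps_2p_2-\eps_1p_1)-\kappa T\,\Theta .
\end{equation}
A polar string has $\Theta=2\pi n$, and its spin is
$\frac12(\eps_2p_2-\eps_1p_1)-kn$. Since $\Theta$ is bounded, only finitely
many $n$ occur. This proves (ii).

The limits of $\Theta$ at the ends of the line or half-line are
\begin{equation}
\label{ends}
\Theta\to\eps_2\chi_2-\eps_1\chi_1\quad(h_2-h_1\to0),\qquad
\Theta\to\frac\pi2(\eps_2-\eps_1)\quad(c\to\pm\infty).
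\end{equation}
If $\eps_1=-\eps_2$, both lie strictly between $0$ and $2\pi\eps_2$, so the
signed number of crossings of every level $2\pi n$ is zero. If $\eps_1=\eps_2$,
both lie in $(-\pi,\pi)$, and the same holds for every $n\neq0$. The remaining
level $n=0$ has spin $\pm J_0$. In all cases, \emph{the levels whose spin exceeds
$J_0$ are crossed as many times upwards as downwards.}

\paragraph{The local degree.}
The function $\Theta$ cannot vanish on an open set. It would then vanish on a
whole component of $\Omega\setminus\{P_*\}$, on which $\J$ would be a positive
constant by \eqref{CR}. By the estimates above, this component would be compact.
This is impossible, since $\rho=\re\zeta$ is a nonconstant harmonic function
which vanishes on the boundary.

Take a zero of $\Theta$ with $\rho=\rho_0>0$, and a holomorphic coordinate
$\eta$ centered on it. By \eqref{CR}, the first nonzero Taylor term of $\Theta$
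is harmonic, so
\begin{equation}
\Theta=\re(C\eta^j)+\dots,\qquad
\J+\kappa T\Theta={\rm const}-sT\rho_0\im(C\eta^j)+\dots
\end{equation}
with $C\neq0$ and $j\geq1$. The point is thus an isolated preimage under $\Psi$,
of local degree $-j$.

\paragraph{End of the proof.}
Fix $J>J_0$ outside $\E$. Let $\Omega_\delta$ be the part of $\Omega$ where
$|\zeta|\leq1/\delta$ and $h_2-h_1\geq\delta$, with a small disc around $P_*$
removed. For generic $\delta$ it is a compact surface with a piecewise smooth
boundary. We choose $\delta$ small enough for the first claim to hold with
$J_1=J$, and the disc small enough that $\J>J$ on it. All the preimages of
$(0,J)$ are then interior points of $\Omega_\delta$.

The degree of $\Psi|_{\Omega_\delta}$ vanishes far up the cylinder. Its degree
over $(0,J)$ is therefore, up to a sign, the signed number of intersections of
$\Psi(\d\Omega_\delta)$ with the half-line $\{\Theta=0,\ \J\geq J\}$. There are
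three kinds of boundary:
\begin{itemize}
\item The arcs $|\zeta|=1/\delta$ and $h_2-h_1=\delta$ do not meet the
half-line.
\item The arcs on the axis meet it only at levels whose spin exceeds $J_0$. By
\eqref{ends}, they contribute zero for $\delta$ small.
\item The circle around $P_*$ contributes $\pm1$.
\end{itemize}
The local degrees all have the same sign, so the sum of the integers $j$ is 1.
There is exactly one string, and it is a regular point of $\Psi$. This proves
(iii).

The spins in $\E$ are realized by definition, so all $J>J_0$ are realized. If
$J_0>0$, the strings with $J_0<J<J_0+1$ stay in a compact subset of
$\Omega\setminus\{P_*\}$, and have a limit point of spin $J_0$. With
\eqref{lower}, this proves (i).

Finally let $J>J_0$ be in $\E$. Near a polar string of spin $J$, the functions
$c$ and $\rho^2$ are analytic coordinates on $\Omega$, so $\Theta$ is a
nonconstant harmonic function in a ball of $\R^3$. By the maximum principle it
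takes both signs in any smaller ball, and therefore vanishes there at points off
the axis. Its zero set, being analytic, contains an arc in $\rho>0$ which ends
at the polar string. On this arc $\J$ is not constant, so it takes all values on
at least one side of $J$. A non-polar string of spin $J$ has a nonzero local
degree, so the strings close to it would take all values on both sides. By
(iii), each side can be covered only once. There are thus at most two polar
strings and no other one, which proves (iv). \hfill$\square$

\subsection{The low-energy, NS and RR limits}
We now take both ends on the same non-central brane $(\psi_0,\chi_0)$, of
magnetic charge $p$. Then $J_0=0$ and $P_1=(-X_2,-Y_2)$, and the exceptional
spins lie in $\pm p+k\Z$.

\paragraph{Small spins.}
The flow \eqref{flow} is invariant under
$(z,w,\sigma)\to(-\bar z,\bar w,-\sigma)$. A trajectory starting from a point
with $X=Y=0$ therefore has the same $(a,b)$ at $\sigma=\pm\ell/2$, and this
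value differs from the initial one by $O(\ell^2)$. By the implicit function
theorem, there is a BPS string on the given brane for each small $\ell$, with
\begin{equation}
J=TR^2(\psi_0,\chi_0)\,\ell+O(\ell^3).
\end{equation}
By uniqueness, these are all the strings of small spin. They shrink to the null
geodesic $\omega=0$, $\theta=\pi/2$ of the open-string metric. This is the
regime $J\ll T$ described by the fluctuations of \cite{PR,C}.

\paragraph{The NS limit.}
At $s=0$ the flow is a rigid rotation, $w(\sigma)=e^{i\sigma}w(0)$, and
$J=T\ell$. Averaging the conditions $\re w=\cos\chi_0$ at the two ends gives
$\cos\chi_0=\cos(\ell/2)\re w(\ell/2)$, whence
\begin{equation}
\label{gap}
\big|\cos(J/2T)\big|\geq|\cos\chi_0| .
\end{equation}
So $J$ must lie within $\min(p,k-p)$ of a multiple of $k$. This is the cut-off
\eqref{fusion} together with its images under spectral flow. It leaves gaps
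unless $\chi_0=\pi/2$.

According to the theorem, these gaps are filled for every $s>0$. To see what
happens to the extra strings, fix a value of $J/T$ that violates \eqref{gap},
and let $\epsilon=s\max(1,\max_\sigma|z|)$. If $\epsilon$ is small, then
$R^2=1+O(\epsilon)$, so $\ell=J/T+O(\epsilon)$ by \eqref{JR}. Moreover
$w'=iw+O(\epsilon)$. The argument above then gives \eqref{gap} up to
$O(\epsilon)$, which is a contradiction. Hence $\epsilon$ is bounded from below
by a constant $C_0>0$, and
\begin{equation}
\max_\sigma|z|\geq C_0/s\qquad\text{as }s\to0 .
\end{equation}
The strings in the gaps run off to the boundary of $AdS_3$, where the NS
background has its continuum of long strings.

\paragraph{The RR case and S-duality.}
For $\kappa=0$, the only possible exceptional spin is
$|p|=2T|\sinh\psi_0|\sin\chi_0$. It does occur for $\chi_0<\pi/2$ and large
$\psi_0$. Indeed, on the axis with $\eps_2=1$, take $c$ fixed, large and
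negative. As $\psi_0\to\infty$, equation \eqref{axis} gives
$\Theta\to2\chi_0+\pi c/\sqrt{1+c^2}<0$, while both limits \eqref{ends} are
positive. In this situation the family of strings that starts from the
low-energy modes ends on a polar string at $J=p$, as one would expect for a
fuzzy sphere. A second family then takes over, and extends to $J=\infty$.

It was suggested in \cite{C}, on the basis of S-duality, that the spin in the RR
background is cut off at a value set by the electric charge. The classical open
string has no such cut-off. This does not contradict S-duality, which maps the
fundamental strings of the NS background to D-strings, so that \eqref{gap}
becomes a statement about open D-strings. At fixed $\chi_0$ the electric charge
is of order $Te^{-\Phi}$, where $e^\Phi$ is the string coupling. A cut-off at
that scale would be a non-perturbative effect, and our analysis does not
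exclude it.

It would be interesting to quantize these families with their fermionic zero
modes, and to recover them from the integrable structure of \cite{BS}.

\appendix
\section{Proof of the Cauchy-Riemann relation}
We prove \eqref{CR} at the points with $\rho>0$ where the coordinates used below
are regular. It extends to the other points by continuity.

Let $\Theta_0$ be the function $\Theta$ for $(\kappa,s)=(0,1)$. The two terms of
the flow \eqref{flow} commute, and the first one is a rotation of the common
phase. Therefore
\begin{equation}
\label{Theta0}
\Theta=\Theta_0-\frac\kappa s\,t,\qquad
\J+\kappa T\Theta=sT\,\big(N+[aY]\big)+\kappa T\,(\Theta_0-ct).
\end{equation}
It is then enough to show that
\begin{equation}
\label{two}
\rho\star d\Theta_0=-d\big(N+[aY]\big),\qquad
\rho\star dt=d(\Theta_0-ct).
\end{equation}

We put $u=h^2+c^2$, $v=\rho^2$, $Z=1/D$ and $\nu=W/D$. The function $Z$ is the
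harmonic function of a circle in $\R^4$, which appears when global
$AdS_3\times S^3$ is written as a two-charge solution \cite{LM}. From
$D^2=(1+u+v)^2-4v$ and $2W=1+u+v-D$, we get
\begin{equation}
\label{ders}
Z_u=-\frac{u+v+1}{D^3},\qquad Z_v=-\frac{u+v-1}{D^3},\qquad
\nu_u=-\frac{2v}{D^3},\qquad \nu_v=\frac{1+u-v}{D^3}.
\end{equation}
The symbol $d_\perp$ denotes the differential in $(\rho,c)$ at fixed $h$, or at
fixed limits of integration. Thus $dN=d_\perp N+[\nu\,dh]$ and
$dt=d_\perp t+[Z\,dh]$.

Consider the one-form
\begin{equation}
\A=\frac{\im(\bar z\,dz+\bar w\,dw)}D=d\arg z+\beta\,d\arg(h+ic),
\qquad\beta=Z-\nu .
\end{equation}
It takes the value 1 on the generator of the phase rotation, and vanishes along
the flow with $\kappa=0$. Equations \eqref{ders} give $\beta_u=-\nu_v$ and
$\beta_v/u=\nu_u/v$, so that
\begin{equation}
\iota_{\d_h}d\A=2\beta_u\,dc+\frac{c\,\beta_v}u\,dv
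=-\frac1\rho\star d_\perp\nu .
\end{equation}
Apply Stokes' theorem to a one-parameter family of trajectories of this flow.
The value of $\A$ on the variation of the endpoint, minus its value on the
variation of $P_1$, is the integral of $\iota_{\d_h}d\A$ over $h$. Since $P_2$ is
the endpoint rotated by $\Theta_0$, we obtain
\begin{equation}
\label{dTheta}
d\Theta_0=[\A]+\frac1\rho\star d_\perp N .
\end{equation}

We next need two identities on a brane. There $\theta-i\omega$ is a holomorphic
coordinate, $dX=\sqrt U\,d\omega$ and $dY=\sqrt W\,d\theta$. Hence
\begin{equation}
\rho\star dX=U\,dY,\qquad\rho\star dY=-W\,dX .
\end{equation}
Moreover $D\A=b\,dY-a\,dX$, $dh=b\,dX+a\,dY$ and $dc=Y\,dX+X\,dY$. Using
$U=1+a^2+X^2$ and $W=1-b^2-Y^2$, one finds
\begin{equation}
\label{braneids}
\rho\star\A+\nu\,dh=-a\,dY,\qquad
\rho\star dh+c\,dh-h\,dc=D\A .
\end{equation}
Acting with $\rho\star$ on \eqref{dTheta} now gives
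\begin{equation}
\rho\star d\Theta_0=[\rho\star\A+\nu\,dh]-dN=-d\big(N+[aY]\big),
\end{equation}
which is the first equation \eqref{two}.

For the second one, we start from
\begin{equation}
\label{bulkid}
\rho\star d_\perp Z-\frac1\rho\star d_\perp\nu+d_\perp(cZ)=-\d_h(hZ)\,dc .
\end{equation}
The $dc$ and $d\rho$ components of this equation are respectively
\begin{equation}
Z+uZ_u+vZ_v-\nu_v=0,\qquad Z_v-Z_u+\frac{\nu_u}v=0,
\end{equation}
and both follow from \eqref{ders}. Integrating \eqref{bulkid} from $h_1$ to
$h_2$, and eliminating $\star d_\perp N$ with \eqref{dTheta}, we get
\begin{equation}
\rho\star dt-d(\Theta_0-ct)=\big[Z\,(\rho\star dh+c\,dh-h\,dc)-\A\big].
\end{equation}
The right-hand side vanishes by the second identity \eqref{braneids}. This
completes the proof of \eqref{two}, and hence of \eqref{CR}.

\begin{thebibliography}{99}
\bibitem{BP} C.~Bachas and M.~Petropoulos, \emph{Anti-de-Sitter D-branes},
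hep-th/0012234.
\bibitem{PR} P.~M.~Petropoulos and S.~Ribault, \emph{Some remarks on anti-de
Sitter D-branes}, hep-th/0105252.
\bibitem{ARS} A.~Yu.~Alekseev, A.~Recknagel and V.~Schomerus,
\emph{Non-commutative world-volume geometries: branes on SU(2) and fuzzy
spheres}, hep-th/9908040.
\bibitem{BDS} C.~Bachas, M.~Douglas and C.~Schweigert, \emph{Flux stabilization
of D-branes}, hep-th/0003037.
\bibitem{C} N.~Couchoud, \emph{Anti-de Sitter branes with Neveu-Schwarz and
Ramond-Ramond backgrounds}, hep-th/0301195.
\bibitem{EMN} J.~Erdmenger, C.~M.~Melby-Thompson and C.~Northe,
\emph{Holographic RG flows for Kondo-like impurities}, arXiv:2001.04991.
\bibitem{CD} J.~Cabello Gil and S.~Driezen, \emph{Analytic approach to boundary
integrability with application to mixed-flux $AdS_3\times S^3$},
arXiv:2601.09935.
\bibitem{BS} D.~Bonomi and V.~Schomerus, \emph{Integrable AdS$_2$ branes in
mixed flux AdS$_3$}, arXiv:2611.10120.
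\bibitem{QSC} T.~Quella, V.~Schomerus and T.~Creutzig, \emph{Boundary spectra in
superspace sigma-models}, arXiv:0712.3549.
\bibitem{PRT} A.~Prinsloo, V.~Regelskis and A.~Torrielli, \emph{Integrable open
spin-chains in AdS3/CFT2 correspondences}, arXiv:1505.06767.
\bibitem{HS} E.~J.~Hackett-Jones and D.~J.~Smith, \emph{Type IIB Killing spinors
and calibrations}, hep-th/0405098.
\bibitem{MS} L.~Martucci and P.~Smyth, \emph{Supersymmetric D-branes and
calibrations on general $N=1$ backgrounds}, hep-th/0507099.
\bibitem{MRS} G.~Mandal, S.~Raju and M.~Smedb\"ack, \emph{Supersymmetric giant
graviton solutions in $AdS_3$}, arXiv:0709.1168.
\bibitem{SW} N.~Seiberg and E.~Witten, \emph{The D1/D5 system and singular CFT},
hep-th/9903224.
\bibitem{HiS} Y.~Hikida and Y.~Sugawara, \emph{Boundary states of D-branes in
$AdS_3$ based on discrete series}, hep-th/0107189.
\bibitem{LOPT} P.~Lee, H.~Ooguri, J.~Park and J.~Tannenhauser, \emph{Open strings
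on $AdS_2$ branes}, hep-th/0106129.
\bibitem{LM} O.~Lunin and S.~D.~Mathur, \emph{AdS/CFT duality and the black hole
information paradox}, hep-th/0109154.
\end{thebibliography}

\end{document}
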